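# General moments of inverse noncentral and singular real Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto computed all joint moments of the entries of the inverse of a central, nonsingular real Wishart matrix. We remove both hypotheses. We give exact formulas for every finite moment of the inverse of a noncentral Wishart matrix, and of the Moore–Penrose inverse of a singular central Wishart matrix with arbitrary covariance. In any dimension, a moment of order $n$ is a polynomial of degree $O(\sqrt n)$ in explicit double integrals. For matrices that are both singular and noncentral we obtain a convergent series.

## 1. Introduction

Let $\Sigma>0$ and $\Omega\ge0$ be real symmetric $d\times d$ matrices, and put $S=\Sigma^{-1}$. We write $W\sim W_d(\nu,\Sigma,\Omega)$ if
$$
\mathbb E\,e^{-\frac12\operatorname{tr}\theta W}=\det(I+\theta\Sigma)^{-\nu/2}\exp\left(-\tfrac12\operatorname{tr}\theta(I+\Sigma\theta)^{-1}\Omega\right)\qquad(\theta\ge0),\tag{1}
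$$
and we omit $\Omega$ when it is zero. For integer $\nu$ and $\Omega=MM^T$ with $M$ of size $d\times\nu$, this is the law of $XX^T$, where $X=M+\Sigma^{1/2}Z$ and $Z$ is standard Gaussian. We consider two regimes.

* **(N)** $\nu>d-1$ is real and $\Omega$ is arbitrary. Put $q=\nu-d$.
* **(S)** $1\le\nu<d$ is an integer and $\operatorname{rank}\Omega\le\nu$. Put $q=d-\nu$.

Let $W^+$ be the Moore–Penrose inverse, which equals $W^{-1}$ in regime (N).

**Previous results.** Matsumoto [12, Theorem 2] computed all moments of order $n$ of $W^{-1}$ in regime (N) for $\Omega=0$ and $q>2n-1$. His parameters are $\beta=\nu/2$ and $\sigma=2\Sigma$. Collins, Matsumoto and Saad [3] extended the Weingarten method to invariant matrices and to $(\Sigma^{1/2}Z)^+$ with $\nu>d$. Beyond these, the best results known to me are the following.

* For singular $W$, Cook and Forzani [4] found the mean and covariance of $W^+$ when $\Sigma=I$. For general $\Sigma$, Imori and von Rosen [7] proved bounds and noted that no exact results were available. Bodnar and Parolya [1] obtained high-dimensional asymptotics.
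* For noncentral $W$, Hillier and Kan [6] found $\mathbb E W^{-1}$ as a zonal series, together with the expectations of several scalar functions of $W^{-1}$. In 2026, Del Moral, Nasri and Rémillard [5, §4.4] noted the absence of closed or inductive formulas and used bounds instead.
* Recher, Kieburg, Guhr and Zirnbauer [15] expressed the one-point eigenvalue density of a correlated real Wishart matrix as a double integral.

**What is new.** We compute all joint moments of the entries of $W^+$, of every order for which they exist, for all parameters in (N) and (S). The case $\Omega=0$ of Theorem 1(b) is Matsumoto's theorem. The cases $n=1,2$ of Theorem 1(c) give the exact mean and covariance missing from [4, 7].

Using a ratio of determinants, with a Gaussian integral for the denominator, is an idea from the supersymmetry method, as in [15]. Our proofs use ordinary integrals only.

## 2. Results

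### 2.1 Notation

Let $C_\lambda$ be the zonal polynomials, normalized by $\sum_{\lambda\vdash n}C_\lambda(X)=(\operatorname{tr}X)^n$. As in [12], $\mathcal M(2n)$ is the set of perfect matchings of $\{1,\dots,2n\}$, and $\omega^\lambda$ is the zonal spherical function of $(S_{2n},H_n)$. Its value on coset type $\rho$ is $\omega^\lambda_\rho$. We write $z_\rho$ for the order of the centralizer of a permutation of cycle type $\rho$.

For a monomial $f(x)=x_{k_1k_2}\cdots x_{k_{2n-1}k_{2n}}$ in a symmetric matrix $x$, put
$$
f_\lambda(x)=\frac{\dim(2\lambda)}{(2n-1)!!}\sum_{\mathfrak m\in\mathcal M(2n)}\omega^\lambda(\mathfrak m)\prod_{\{a,b\}\in\mathfrak m}x_{k_ak_b},\tag{2}
$$
and extend linearly. Here $\dim(2\lambda)$ is the degree of the irreducible character of $S_{2n}$ indexed by $2\lambda$. The maps $f\mapsto f_\lambda$ are complementary projections, by the orthogonality of the $\omega^\lambda$ [12, §4]. Set
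$$
[\nu]_\lambda=\prod_{(i,j)\in\lambda}(\nu+2j-i-1),\qquad w_\lambda=\prod_{(i,j)\in\lambda}(q+i-2j),\qquad f^\sharp=\sum_{\lambda\vdash n}\frac{f_\lambda}{w_\lambda}.
$$
In this notation, Theorems 1 and 2 of [12] say that for $W\sim W_d(\nu,\Sigma)$ and $f$ homogeneous of degree $n$,
$$
\mathbb E f(W)=\sum_{\lambda\vdash n}[\nu]_\lambda f_\lambda(\Sigma),\tag{3}
$$
$$
\mathbb E f(W^{-1})=f^\sharp(\Sigma^{-1})\qquad\text{if }q=\nu-d>2n-1.\tag{4}
$$

For an integer $m\ge1$, define
$$
\theta_\lambda=|\lambda|!\sum_{\substack{\rho\vdash|\lambda|\\ \text{all parts odd}}}\frac{(2m)^{\ell(\rho)}\,\omega^\lambda_\rho}{z_\rho}.
$$
Lemma 5 shows that $\theta_\lambda>0$ whenever $|\lambda|<(m+1)(2m+1)$.

For a symmetric matrix variable $J$, let $\partial_J$ have entries $\frac12(1+\delta_{ij})\,\partial/\partial J_{ij}$. For $g$ homogeneous of degree $k<(m+1)(2m+1)$, define the constant-coefficient operator
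$$
D_m[g]=\sum_{\lambda\vdash k}\theta_\lambda^{-1}\,g_\lambda(\partial_J).
$$

### 2.2 Two integrals

Put
$$
r=2m,\qquad c_m=\Big(2^r\prod_{j=0}^{r-1}j!\Big)^{-1},\qquad \Delta(t)=\prod_{a<b}(t_b-t_a).
$$
All Pfaffians have indices $1\le i,j\le r$.

Let $G$ be a $d\times r$ matrix variable. For a polynomial $u(G)$, let $\langle u\rangle$ be its Gaussian average when the columns of $G$ are independent and centered, with covariances $K_1,\dots,K_r$. By Wick's rule this is a finite sum over pairings. It is a polynomial in the $K_a$, so it also makes sense for complex symmetric $K_a$. Below, $A$ and $B$ are positive definite $d\times d$ matrices.

**Regime (N), $q>r-1$.** Put
$$
b_l(G)=\int_0^\infty x^{q-r-3+l}e^{-x}\det(xB+\Omega-GG^T)\,dx\qquad(l\ge3).
$$
This is a polynomial in $G$ whose coefficients are finite combinations of gamma values. Let $\mathcal H$ be the contour $z(t)=1+|t|e^{(3\pi\mathrm i/4)\operatorname{sgn}t}$, $t\in\mathbb R$, and let $\prec$ order its points by increasing $t$. With $K_a=A(z_aA+\Omega)^{-1}\Omega$, define
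$$
\Phi_m(A,B)=c_m\Big(\frac{\mathrm i}{2\pi}\Big)^m\int_{z_1\prec\dots\prec z_r}\Delta(z)\prod_{a=1}^r\frac{e^{z_a/2}z_a^{-q/2}}{\det(z_aA+\Omega)^{1/2}}\;\Big\langle\operatorname{Pf}\big[(j-i)b_{i+j}(G)\big]\Big\rangle\,dz.\tag{5}
$$
The branches are holomorphic off $(-\infty,0]$ and positive on $(0,\infty)$.

**Regime (S), $q\ge r$.** Define polynomials $a_l(G)$, zero for $l<0$, by
$$
\sum_l a_l(G)\,y^l=\det(B+yS)\,\det\big(G^T(B+yS)^{-1}G\big).
$$
With $K_a=(\Sigma+t_aA^{-1})^{-1}$, define
$$
\Psi_m(A,B)=c_m\int_{0<t_1<\dots<t_r}\Delta(t)\prod_{a=1}^r\frac{t_a^{(q-r-1)/2}}{\det(A+t_aS)^{1/2}}\;\Big\langle\operatorname{Pf}\big[(j-i)a_{q+1-i-j}(G)\big]\Big\rangle\,dt.\tag{6}
$$

### 2.3 The main theorem

**Theorem 1.** *Let $W\sim W_d(\nu,\Sigma,\Omega)$ be in regime (N) or (S), and let $n\ge1$.*

*(a) $\mathbb E\|W^+\|^n<\infty$ if and only if $q>2n-1$.*

*Assume now that $q>2n-1$. Let $f$ be homogeneous of degree $n$, and let $1\le m\le n$.*

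*(b) In regime (N), if $n<(m+1)(2m+1)$, then*
$$
\mathbb E f(W^{-1})=D_m[f^\sharp]\;\Phi_m(\Sigma-J,\Sigma+J)\Big|_{J=0}.
$$

*(c) In regime (S) with $\Omega=0$, put $g(x)=f^\sharp(xSx)$. If $2n<(m+1)(2m+1)$, then*
$$
\mathbb E f(W^+)=D_m[g]\;\Psi_m(I-J,I+J)\Big|_{J=0}.
$$

*(d) In regime (S) with general $\Omega$, let $F(\Sigma)$ be the central moment given by (c). Then*
$$
\mathbb E f(W^+)=\sum_{k\ge0}\frac1{k!}\sum_{\mu\vdash k,\ \ell(\mu)\le\nu}\frac{C_\mu(\Omega\,\partial_\Sigma)F(\Sigma)}{[\nu]_\mu},
$$
*and the sum over $k$ converges absolutely.*

The choice $m=n$ is always allowed. The least allowed $m$ is asymptotic to $\sqrt{n/2}$ in (b) and to $\sqrt n$ in (c). The choice $m=1$ covers $n\le5$ in (b) and $n\le2$ in (c). The threshold in (a) is classical for $\Omega=0$.

For example, both covariances follow by taking $m=1$ and
$$
(x_{ij}x_{kl})^\sharp=\frac{(q-2)x_{ij}x_{kl}+x_{ik}x_{jl}+x_{il}x_{jk}}{q(q-1)(q-3)}.
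$$
Here $\theta_{(2)}=\theta_{(1,1)}=4$, and $\theta_\lambda=48,20,8,14,24$ for $\lambda=(4),(3,1),(2,2),(2,1,1),(1^4)$.

Double integrals suffice at every order.

**Corollary 2.** *Each moment in (b) and (c) is a finite linear combination of $r\times r$ Pfaffians with entries*
$$
\iint_{s\prec t}h(s)h(t)\big(u(s)v(t)-v(s)u(t)\big)\,ds\,dt,
$$
*where $u,v$ are rational functions. In (b) the path is $\mathcal H$ and $h(z)=e^{z/2}z^{-q/2}\det(z\Sigma+\Omega)^{-1/2}$. In (c) the path is $(0,\infty)$ and $h(t)=t^{(q-r-1)/2}\det(I+tS)^{-1/2}$.*

We write out the two means. The diagonal forms below lose no generality, by orthogonal conjugation in (i) and by congruence in (ii).

**Corollary 3.** *(i) In regime (S), let $\Omega=0$, $q\ge2$ and $S=\operatorname{diag}(s_1,\dots,s_d)$. Then $\mathbb EW^+=\operatorname{diag}(s_i\,\partial\tau/\partial s_i)$, where*
$$
\tau=\frac14\iint_{0<t<u}\frac{(u-t)(tu)^{(q-3)/2}}{\prod_k\sqrt{(1+ts_k)(1+us_k)}}\sum_{j\ne l}\frac{s_js_l\,e_{q-1}(s_k:k\ne j,l)}{(1+ts_j)(1+us_l)}\,dt\,du
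$$
*and $e_{q-1}$ is the elementary symmetric polynomial.*

*(ii) In regime (N), let $q>1$, $\Sigma=I$ and $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_d)$. Then $\mathbb EW^{-1}$ is diagonal. With $h$ as in Corollary 2,*
$$
(\mathbb EW^{-1})_{ii}=\frac{\mathrm i}{8\pi(q-1)}\iint_{z_1\prec z_2}(z_2-z_1)h(z_1)h(z_2)\int_0^\infty x^{q-1}e^{-x}Q_i\,dx\,dz_1\,dz_2.
$$
*Here $Q_i$ is the following polynomial in $x$, in which all indices avoid $i$:*
$$
Q_i=\prod_k(x+\omega_k)\Big(1-\sum_j(u_{1j}+u_{2j})+\sum_{j\ne l}u_{1j}u_{2l}\Big),\qquad u_{aj}=\frac{\omega_j}{(z_a+\omega_j)(x+\omega_j)}.
$$

The method also covers compound Wishart matrices.

**Corollary 4.** *Let $Z$ be a $d\times\nu$ standard Gaussian matrix with $q=d-\nu\ge2n$. Let $\Lambda>0$ be $\nu\times\nu$, and put $V=\Lambda^{1/2}Z^T\Sigma Z\Lambda^{1/2}$. If $f$ is homogeneous of degree $n$ and $m\le n<(m+1)(2m+1)$, then*
$$
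\mathbb Ef(V^{-1})=\sum_{\lambda\vdash n,\ \ell(\lambda)\le\nu}\frac{f_\lambda(\Lambda^{-1})}{w_\lambda\,\theta_\lambda\,C_\lambda(I_\nu)}\;C_\lambda(S\partial_J)\Psi_m(I-J,I+J)\Big|_{J=0}.
$$

Inverse compound Wishart matrices are approached in [3] through $Z^+$. However, $Z^+S(Z^+)^T$ and $(Z^T\Sigma Z)^{-1}$ differ in general, and no formula rational in $\Sigma$ can hold for the moments of the latter. For $\nu=1$ and $\Sigma=\operatorname{diag}(1,1,1+c^2)$, polar coordinates give
$$
\mathbb E(Z^T\Sigma Z)^{-1}=\mathbb E\operatorname{tr}W^+=\frac{\arctan c}{c}.
$$

## 3. Standard tools

**De Bruijn's formulas** [2]. Under absolute convergence, for a complex measure $\mu$ and functions $u_i$,
$$
\frac1{m!}\int\Delta(x)^4\prod_{b=1}^m d\mu(x_b)=\operatorname{Pf}\Big[(j-i)\int x^{i+j-3}d\mu\Big],\tag{7}
$$
$$
\int_{t_1<\dots<t_r}\det[u_i(t_a)]\,dt=\operatorname{Pf}\Big[\iint_{s<t}\big(u_i(s)u_j(t)-u_j(s)u_i(t)\big)\,ds\,dt\Big].\tag{8}
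$$

**Jack polynomials** [11, VI.10]. Let $P_\lambda$ and $\tilde P_\lambda$ be the monic Jack polynomials with parameters $2$ and $1/2$. Then $P_\lambda$ is a positive multiple of $C_\lambda$, and
$$
\prod_{i,b}(1+x_iy_b)=\sum_\mu P_\mu(x)\tilde P_{\mu'}(y).\tag{9}
$$
In $m$ variables, the $\tilde P_\kappa$ are orthogonal on the unit torus for the weight $|\Delta|^4$. For $\kappa_1\le d$ they satisfy
$$
(y_1\cdots y_m)^d\,\tilde P_\kappa(1/y)=\tilde P_{(d-\kappa_m,\dots,d-\kappa_1)}(y).
$$

By the Pieri rules, $P_\mu\prod_i(1-x_i)^{-1/2}$ is a combination, with strictly positive coefficients, of exactly those $P_\lambda$ for which $\lambda/\mu$ is a horizontal strip. The same holds for $P_\mu\prod_i(1+x_i)$ with vertical strips.

The Laguerre form of Kadell's integral [8] states that for $c>0$,
$$
\frac1{m!}\int_{\mathbb R_+^m}\tilde P_\kappa(x)\Delta(x)^4\prod_b x_b^{c-1}e^{-x_b}\,dx=\tilde P_\kappa(1^m)\prod_{b=1}^m(2b-1)!\;\Gamma\big(c+\kappa_b+2(m-b)\big).\tag{10}
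$$

**Jacobians** [14, Chapters 2–3]. Let $\Gamma_r$ be the multivariate gamma function. For $q\ge r$, the map $Y\mapsto T=Y^TY$ sends Lebesgue measure on $\mathbb R^{q\times r}$ to
$$
\pi^{qm}\,\Gamma_r(q/2)^{-1}(\det T)^{(q-r-1)/2}\,dT.
$$
Passing to ordered eigenvalues sends $dT$ to $v_r\Delta(t)\,dt$, where $v_r=\pi^{r^2/2}/\Gamma_r(r/2)$. The duplication formula gives
$$
\Gamma_r(s/2)=\pi^{m^2}2^{m^2+m-ms}\prod_{j=0}^{m-1}\Gamma(s-1-2j),\qquad v_r=\frac{\pi^{m^2}2^{m^2-m}}{\prod_{j=0}^{m-1}(2j)!}.\tag{11}
$$

## 4. Three algebraic lemmas

The first lemma explains why a small $m$ suffices. Its positivity argument is the usual one for Jack-positive specializations; compare [10].

**Lemma 5.** *We have $\theta_\lambda\ge0$, with strict inequality exactly when $\lambda_{2m+1}\le m$. If $g$ is homogeneous of degree less than $(m+1)(2m+1)$, then for every symmetric $R$,*
$$
D_m[g]\,\frac{\det(I+JR)^m}{\det(I-JR)^m}\bigg|_{J=0}=g(R).
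$$

*Proof.* The power sums satisfy $p_\rho=\sum_\lambda\omega^\lambda_\rho C_\lambda$ [12, §4.4]. Hence
$$
\prod_i\Big(\frac{1+x_i}{1-x_i}\Big)^m=\exp\Big(2m\sum_{j\text{ odd}}\frac{p_j}{j}\Big)=\sum_\lambda\theta_\lambda\frac{C_\lambda(x)}{|\lambda|!}.\tag{12}
$$
The left side is a product of $2m$ factors $\prod_i(1-x_i)^{-1/2}$ and $m$ factors $\prod_i(1+x_i)$. By the Pieri rules, $\theta_\lambda\ge0$, with strict inequality exactly when $\lambda$ can be built from $2m$ horizontal strips followed by $m$ vertical strips.

Such a $\lambda$ satisfies $\lambda_{2m+1}\le m$. Conversely, if $\lambda_{2m+1}\le m$, add the first $2m$ rows one at a time, and then add the remainder column by column. A partition with $\lambda_{2m+1}>m$ has at least $(m+1)(2m+1)$ boxes.

Next let $f$ be a monomial as in (2). Expanding the traces shows that $f(\partial_J)p_\rho(JR)/n!$ is the average of $\prod_{\{a,b\}\in\mathfrak m}R_{k_ak_b}$ over the matchings $\mathfrak m$ of coset type $\rho$. Also, by [12, §4.4],
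$$
C_\lambda=\frac{\dim(2\lambda)}{(2n-1)!!}\sum_{\mathfrak m}\omega^\lambda(\mathfrak m)\,p_{\operatorname{type}(\mathfrak m)}.
$$
Therefore, for all $f$ homogeneous of degree $n=|\lambda|$,
$$
f(\partial_J)\,C_\lambda(JR)/n!=f_\lambda(R).\tag{13}
$$
Evaluate (12) at the eigenvalues of $JR$ and apply $D_m[g]$ at $J=0$. By (13), the result is $\sum_\lambda g_\lambda(R)=g(R)$. ∎

Formula (13) also shows that $R\mapsto C_\lambda(JR)$ is fixed by the $\lambda$-projection.

The next two lemmas are instances of the known duality between Jack parameters $2$ and $1/2$; see Kaneko [9] and Matsumoto [13]. We prove them with the constants we need.

**Lemma 6.** *Let $q=\nu-d>r-1$, and put*
$$
L(B,V)=\operatorname{Pf}\Big[(j-i)\int_0^\infty x^{q-r-3+i+j}e^{-x}\det(xB+V)\,dx\Big],
$$
$$
L_0=\prod_{j=0}^{m-1}(2j+1)!\,\Gamma(\nu-1-2j).
$$
*If $B>0$ and $V\sim W_d(\nu-r,T)$, then $\mathbb E\,L(B,V)=L_0\det(B+T)^m$.*

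*Proof.* By congruence we may take $B=I$. By (7),
$$
L(I,V)=\frac1{m!}\int_{\mathbb R_+^m}\Delta(x)^4\prod_bx_b^{q-r}e^{-x_b}\det(x_bI+V)\,dx.
$$
By (9), the product of determinants equals
$$
\sum_{\mu\subset(m^d)}P_\mu(V)\,\tilde P_{(d-\mu'_m,\dots,d-\mu'_1)}(x).
$$
Applying (10) with $c=q-r+1$ gives
$$
L(I,V)=\sum_{\mu\subset(m^d)}P_\mu(V)\tilde P_{\mu'}(1^m)\prod_{j=1}^m(2j-1)!\;\Gamma(\nu-r+2j-1-\mu'_j).
$$
The last product is $L_0/[\nu-r]_\mu$. By (3), $\mathbb EP_\mu(V)=[\nu-r]_\mu P_\mu(T)$. Summing with (9) proves the claim. ∎

**Lemma 7.** *Let $Z$ be a $d\times k$ standard Gaussian matrix, $0\le k\le d$. Let $Y$ be symmetric, and write $\det(I+yY)=\sum_le_l(Y)y^l$. Then*
$$
\mathbb E\det(Z^TYZ)^m=\prod_{j=0}^{m-1}\frac{(k+2j)!}{(2j+1)!}\cdot\operatorname{Pf}\big[(j-i)e_{k+r+1-i-j}(Y)\big].
$$

*Proof.* We have $\det(Z^TYZ)^m=P_{(m^k)}(YZZ^T)$. So by (3) the left side is a constant multiple of $P_{(m^k)}(Y)$.

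Apply (7) on the unit circle with $d\mu=y^{1-k-r}\det(I+yY)\,dy/(2\pi\mathrm i)$. There $\Delta(y)^4=|\Delta(y)|^4\prod_by_b^{r-2}$. Thus the Pfaffian is a constant multiple of the torus inner product of $\prod_b\det(I+y_bY)$ with $(y_1\cdots y_m)^k=\tilde P_{(k^m)}(y)$. By (9) and orthogonality, it too is a constant multiple of $P_{(m^k)}(Y)$.

To compare the constants, take $Y=\operatorname{diag}(I_k,0)$. The left side is
$$
\prod_{i=1}^k\mathbb E(\chi_i^2)^m=\prod_{j=0}^{m-1}\frac{(k+2j)!}{(2j)!}.
$$
The Pfaffian has zero entries for $i+j<r+1$, so it equals the antidiagonal product $(2m-1)!!$. The two sides agree. ∎

## 5. Proof of Theorem 1(a)

Suppose first that $\Omega=0$. Up to constants depending on $\Sigma$, the variable $\operatorname{tr}W^+$ is bounded above and below by the trace of the inverse of a standard nonsingular Wishart matrix. In regime (S) this follows from $\operatorname{tr}W^+=\operatorname{tr}(Z^T\Sigma Z)^{-1}$. Each diagonal entry of that inverse has the law of $1/\chi^2_{q+1}$, whose $n$th moment is finite exactly when $q+1>2n$.

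For general $\Omega$, we claim that the density with respect to the central law lies between a positive constant and $c_\varepsilon e^{\varepsilon\operatorname{tr}W}$, for every $\varepsilon>0$.

In regime (N), this density is
$$
e^{-\frac12\operatorname{tr}S\Omega}\sum_{\ell(\mu)\le d}\frac{C_\mu(S\Omega SW/2)}{[\nu]_\mu\,|\mu|!}.
$$
See [14, §10.3]; for real $\nu$, one verifies (1) termwise using (3). The terms are nonnegative, and the first equals $1$. Moreover $[\nu]_\mu^{1/|\mu|}\to\infty$ as $|\mu|\to\infty$ with $\ell(\mu)\le d$. This gives both bounds, locally uniformly in $\Omega$.

In regime (S), the density is
$$
e^{-\frac12\operatorname{tr}S\Omega}\int_{O(\nu)}e^{\operatorname{tr}O^TM^TSX}\,dO.
$$
The bounds follow from Jensen's inequality and the Cauchy–Schwarz inequality.

For small $\varepsilon$, weighting a central Wishart law by $e^{\varepsilon\operatorname{tr}W}$ gives a multiple of another central Wishart law. This proves (a). ∎

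By dominated convergence, the same bounds show that in regime (N) the moments of order $n$ are continuous in $\Omega\ge0$ when $q>2n-1$.

## 6. Proof of Theorem 1(b)

The idea is to make $\Omega$ itself a Wishart matrix, which makes $W$ central. We then undo this averaging by the classical Rao–Blackwell and completeness argument.

Assume $q>r-1$. Let $H$ be a random $d\times r$ matrix with density proportional to $\det(I-H^TH)^{(q-r-1)/2}$ on $\{H^TH<I\}$.

**Lemma 8.** *Let $\Theta\ge0$, and let $u(H)$ be a polynomial invariant under $H\mapsto HO$ for $O\in O(r)$. Then*
$$
\mathbb E\big[e^{-\frac12\operatorname{tr}H^T\Theta H}u(H)\big]=\frac1{N}\int_{z_1\prec\dots\prec z_r}\Delta(z)\prod_a\frac{e^{z_a/2}z_a^{-q/2}}{\det(z_aI+\Theta)^{1/2}}\,\langle u\rangle\,dz,\tag{14}
$$
*where $\langle u\rangle$ uses the covariances $(z_aI+\Theta)^{-1}$, and*
$$
N=2^r(-2\pi\mathrm i)^m\prod_{j=0}^{m-1}\frac{(2j)!}{\Gamma(\nu-1-2j)}.
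$$

*Proof.* First let $q$ be large. Fourier inversion of the multivariate gamma integral gives, for symmetric $r\times r$ matrices $Y$,
$$
\mathbf 1_{Y>0}(\det Y)^{\frac{q-r-1}2}=\frac{2^{mq-r}\,\Gamma_r(q/2)}{(2\pi)^{r(r+1)/2}}\int_{\operatorname{Sym}(r)}e^{\frac12\operatorname{tr}(I+\mathrm iT)Y}\det(I+\mathrm iT)^{-q/2}\,dT.\tag{15}
$$
The integral converges absolutely.

Insert $Y=I-H^TH$ and integrate over $H$ first. Fubini's theorem applies because the exponential has modulus $e^{(r-\operatorname{tr}H^TH)/2}$. By the invariance of $u$, we may diagonalize $T$. The $H$-integral is then Gaussian with independent columns. This yields (14) along the line $\operatorname{Re}z=1$, with some constant $N$ independent of $u$ and $\Theta$.

To find $N$, take $u=1$ and $\Theta=0$. Formula (15), with $Y=I$ and with $\nu$ in place of $q$, gives
$$
N=\frac{2^{r-m\nu}(2\pi\mathrm i)^{r(r+1)/2}}{v_r\,\Gamma_r(\nu/2)}.
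$$
By (11), this is the stated value.

Now rotate the two half-lines about $1$ onto $\mathcal H$. The integrand is a finite sum of products $\varphi_1(z_1)\cdots\varphi_r(z_r)$, where each $\varphi_a$ is holomorphic and $O(|z|^{-2})$ in the swept region. Put $F_0=1$ and $F_a(z)=\int^z\varphi_aF_{a-1}$, starting from infinity along a lower ray.

Inductively, $F_a$ is bounded and holomorphic there. Arcs of large radius $R$ contribute $O(1/R)$, so neither $F_a$ nor its limit along an upper ray depends on the rays chosen. The ordered integral is this limit for $F_r$. It is therefore unchanged by the rotation.

Finally, multiply (14) by $N$ and by the normalizing integral of the density of $H$. Both sides are then holomorphic for $\operatorname{Re}q>r-1$, because $e^{z/2}$ decays exponentially along $\mathcal H$. So the identity extends to all $q>r-1$. ∎

**Proposition 9.** *As a function of $\Omega\ge0$, $\Phi_m(A,B)$ is continuous and polynomially bounded. So are its derivatives in $A$ and $B$, locally uniformly in $A$ and $B$. If $\Omega\sim W_d(\nu,T)$, then*
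$$
\mathbb E\,\Phi_m(A,B)=\frac{\det(B+T)^m}{\det(A+T)^m}.\tag{16}
$$

*Proof.* Apply Lemma 8 with
$$
G=\Omega^{1/2}H,\qquad \Theta=\Omega^{1/2}A^{-1}\Omega^{1/2},\qquad u=L(B,\Omega-GG^T).
$$
We have
$$
\Omega^{1/2}(zI+\Theta)^{-1}\Omega^{1/2}=A(zA+\Omega)^{-1}\Omega,\qquad \det(zI+\Theta)=\frac{\det(zA+\Omega)}{\det A},
$$
and $(L_0N)^{-1}=c_m(\mathrm i/2\pi)^m$. Hence (5) becomes
$$
\Phi_m(A,B)=\frac{\mathbb E_H\big[e^{-\frac12\operatorname{tr}G^TA^{-1}G}\,L(B,\Omega-GG^T)\big]}{L_0\,(\det A)^m}.\tag{17}
$$
Since $H$ is bounded, the regularity assertions follow.

Now let $G$ have independent $N(0,T)$ columns, and let $V\sim W_d(\nu-r,T)$ be independent of $G$. Put $\Omega=V+GG^T$ and $H=\Omega^{-1/2}G$. This change of variables has Jacobian $(\det\Omega)^{r/2}$, and $\det V=\det\Omega\,\det(I-H^TH)$. The joint density therefore factors. We find that $\Omega\sim W_d(\nu,T)$, and that $H$ is independent of $\Omega$ with the law specified above.

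So the average of (17) over $\Omega$ is
$$
\frac{\mathbb E\,e^{-\frac12\operatorname{tr}G^TA^{-1}G}\cdot\mathbb E\,L(B,V)}{L_0\,(\det A)^m}.
$$
The first expectation is $\det(I+A^{-1}T)^{-m}$, and Lemma 6 gives the second. This proves (16). ∎

*Proof of (b).* Note that $q>2n-1\ge r-1$. Let $\phi(\Omega)$ and $\psi(\Omega)$ be the left and right sides of (b). Let $\Omega\sim W_d(\nu,T)$ with $T>0$.

Averaging (1) over $\Omega$ gives $\det(I+\theta(\Sigma+T))^{-\nu/2}$. So unconditionally $W\sim W_d(\nu,\Sigma+T)$. By (a) and (4), $\phi(\Omega)$ is integrable, and
$$
\mathbb E\,\phi(\Omega)=f^\sharp(R),\qquad R=(\Sigma+T)^{-1}.
$$
By Proposition 9 and Lemma 5,
$$
\mathbb E\,\psi(\Omega)=D_m[f^\sharp]\,\frac{\det(I+JR)^m}{\det(I-JR)^m}\bigg|_{J=0}=f^\sharp(R).
$$
Thus the Laplace transform of $(\phi-\psi)(\Omega)(\det\Omega)^{(q-1)/2}$ converges absolutely and vanishes at every positive definite argument. Hence $\phi=\psi$ almost everywhere. Both functions are continuous, so they agree for all $\Omega\ge0$. ∎

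At $\Omega=0$, formula (17) reads $\Phi_m=(\det B/\det A)^m$, and (b) reduces to (4).

## 7. Proof of Theorem 1(c) and (d)

We work in regime (S), with $\Omega=0$ until the proof of (d). Let the columns of $U$ be an orthonormal basis of the range of $W$, chosen as a measurable function of that range. Put $\Pi=UU^T$.

**Lemma 10.** *If $q>2n-1$ and $f$ is homogeneous of degree $n$, then $\mathbb E[f(W^+)\mid\Pi]=f^\sharp(\Pi S\Pi)$.*

*Proof.* Write $X=UY$ with $Y$ of size $\nu\times\nu$. By the linear Blaschke–Petkantschin formula [16, Theorem 7.2.1], $dX$ is proportional to $|\det Y|^q\,dY$ times the invariant measure on the Grassmannian. So, given $\Pi$, the matrix $V=YY^T$ has density proportional to
$$
(\det V)^{(q-1)/2}\,e^{-\frac12\operatorname{tr}(U^TSU)V}.
$$
That is, $V\sim W_\nu(d,(U^TSU)^{-1})$.

We have $W^+=UV^{-1}U^T$. Since (2) is multilinear in the indices, the operation $\sharp$ commutes with the substitution $x\mapsto UxU^T$. Formula (4) now gives $f^\sharp(UU^TSUU^T)$. ∎

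**Proposition 11.** *For $q\ge r$,*
$$
\Psi_m(A,B)=\mathbb E\,\frac{\det(U^TBU)^m}{\det(U^TAU)^m}.
$$

*Proof.* The range of $W$ is the image under $\Sigma^{1/2}$ of a uniform $\nu$-plane. So $\ker W$ is distributed as the column space of $S^{1/2}Z$, where now $Z$ is $d\times q$ standard Gaussian. Put
$$
\tilde A=S^{1/2}A^{-1}S^{1/2},\qquad \tilde B=S^{1/2}B^{-1}S^{1/2}.
$$
By Jacobi's complementary minor identity, the expectation in the statement equals
$$
\Big(\frac{\det B}{\det A}\Big)^m\,\mathbb E\,\frac{\det(Z^T\tilde BZ)^m}{\det(Z^T\tilde AZ)^m}.\tag{18}
$$

Insert
$$
\det(Z^T\tilde AZ)^{-m}=(2\pi)^{-qm}\int_{\mathbb R^{q\times r}}e^{-\frac12\operatorname{tr}Y^TZ^T\tilde AZY}\,dY
$$
and use Tonelli's theorem. The expectation over $Z$ depends only on the eigenvalues $t_a$ of $Y^TY$. Write $Z=(Z_1,Z_2)$, where $Z_1$ has columns $\zeta_1,\dots,\zeta_r$. By the Jacobians of Section 3 and (11), the expectation in (18) is
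$$
\frac{2^{-r}}{\prod_{j=0}^{m-1}(2j)!\,(q-2-2j)!}\int_{0<t_1<\dots<t_r}\Delta(t)\prod_at_a^{\frac{q-r-1}2}\;\mathbb E\Big[e^{-\frac12\sum_at_a\zeta_a^T\tilde A\zeta_a}\det(Z^T\tilde BZ)^m\Big]dt.\tag{19}
$$

Taking a Schur complement gives
$$
\det(Z^T\tilde BZ)=\det(Z_1^T\tilde BZ_1)\det(Z_2^TY_1Z_2),\qquad Y_1=\tilde B-\tilde BZ_1(Z_1^T\tilde BZ_1)^{-1}Z_1^T\tilde B.
$$
Put $G=S^{1/2}Z_1$. The matrix determinant lemma gives
$$
\det(Z_1^T\tilde BZ_1)\det(I+yY_1)=\det(I+y\tilde B)\det\big(Z_1^T(\tilde B^{-1}+yI)^{-1}Z_1\big)=\frac{\sum_la_l(G)y^l}{\det B}.
$$
Apply Lemma 7 to $Z_2$, with $k=q-r$. Since the Pfaffian is homogeneous of degree $m$ in its entries,
$$
\mathbb E\big[\det(Z^T\tilde BZ)^m\mid Z_1\big]=(\det B)^{-m}\prod_{j=0}^{m-1}\frac{(q-r+2j)!}{(2j+1)!}\cdot\operatorname{Pf}\big[(j-i)a_{q+1-i-j}(G)\big].
$$

The exponential in (19) changes the covariance of the $a$th column of $G$ to $(\Sigma+t_aA^{-1})^{-1}$. It also contributes the factor
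$$
\prod_a\det(I+t_a\tilde A)^{-1/2}=(\det A)^m\prod_a\det(A+t_aS)^{-1/2}.
$$
The powers of $\det A$ and $\det B$ cancel those in (18), and the numerical constants multiply to $c_m$. The result is (6). ∎

*Proof of (c).* Since $q$ is an integer, $q\ge2n\ge r$. By Proposition 11,
$$
\Psi_m(I-J,I+J)=\mathbb E\,\frac{\det(I+J\Pi)^m}{\det(I-J\Pi)^m}.
$$
The matrix $\Pi$ ranges over a compact set, so we may differentiate under the expectation. For every homogeneous $g$ of degree less than $(m+1)(2m+1)$, Lemma 5 gives
$$
\mathbb E\,g(\Pi)=D_m[g]\,\Psi_m(I-J,I+J)\big|_{J=0}.\tag{20}
$$
Take $g(x)=f^\sharp(xSx)$ and use Lemma 10. ∎

*Proof of (d).* With $\mathbb E_0$ denoting the central law, the required moment is
$$
e^{-\frac12\operatorname{tr}M^TSM}\;\mathbb E_0\big[f(W^+)\,e^{\operatorname{tr}M^TSX}\big].
$$
Expand both exponentials. By (a) and the inequality
$$
|\operatorname{tr}M^TSX|\le\operatorname{tr}M^TSM+\tfrac14\operatorname{tr}X^TSX,
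$$
the sum of the absolute values of the homogeneous parts in $M$ is at most $c\,e^{c\|M\|^2}$.

Each homogeneous part is invariant under $M\mapsto MO$ for $O\in O(\nu)$, so it is a polynomial in $MM^T$. The moment is therefore $\sum_kh^{(k)}(MM^T)$, with $h^{(k)}$ homogeneous of degree $k$. By (13), components with $\ell(\mu)>\nu$ vanish on matrices of rank at most $\nu$. We may thus assume that $h^{(k)}$ has no such components.

Now give $M$ independent $N(0,\varepsilon T)$ columns, with $T>0$ and $\varepsilon$ small. The bound above permits termwise integration, and (3) gives
$$
F(\Sigma+\varepsilon T)=\sum_k\varepsilon^k\sum_{\mu\vdash k}[\nu]_\mu\,h^{(k)}_\mu(T).
$$
The function $F$ is smooth, as one sees by differentiating the Gaussian density. So the coefficient of $\varepsilon^k$ on the left is
$$
\frac{(\operatorname{tr}T\partial_\Sigma)^kF}{k!}=\sum_{\mu\vdash k}\frac{C_\mu(T\partial_\Sigma)F}{k!}.
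$$
Comparing $\mu$-components in $T$ gives
$$
h^{(k)}_\mu(T)=\frac{C_\mu(T\partial_\Sigma)F}{k!\,[\nu]_\mu}\qquad(\ell(\mu)\le\nu).
$$
This proves (d). ∎

## 8. Proofs of the corollaries

*Corollary 2.* Expand $\Delta$ and the Wick average in (5) or (6). The integrand becomes a finite sum of products of functions of one variable.

In (5), each factor decays exponentially along $\mathcal H$. In (6), the Pfaffian has degree $2m$ in each column of $G$, and $K_a=O(1/t_a)$ at infinity. So each factor is $O(t^{-1/2})$ at zero, and at infinity it is
$$
O\big(t^{\,r-1+(q-r-1)/2-d/2-m}\big)=O\big(t^{-(\nu+3)/2}\big).
$$
The same bounds hold, locally uniformly, for all derivatives in $A$ and $B$. We may therefore differentiate under the integral sign.

At $J=0$, the differentiated integrand is a finite sum of products $\prod_ah(t_a)u_a(t_a)$, with each $u_a$ rational and each $hu_a$ integrable. The sum is antisymmetric in the $t_a$, because the Pfaffians are invariant under permutations of the columns of $G$. We may therefore replace each product by $\det[h(t_a)u_i(t_a)]/r!$. Now apply (8). ∎

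*Corollary 3.* Both means are diagonal, by invariance under sign changes of the coordinates. For $m=1$ and a symmetric matrix $E$, Wick's rule gives
$$
\langle\det(G^TEG)\rangle=\operatorname{tr}(EK_1)\operatorname{tr}(EK_2)-\operatorname{tr}(EK_1EK_2),
$$
$$
\langle\det(I-G^TEG)\rangle=(1-\operatorname{tr}EK_1)(1-\operatorname{tr}EK_2)-\operatorname{tr}(EK_1EK_2).
$$

(i) By Lemma 10 and Proposition 11,
$$
(q-1)\,\mathbb E\operatorname{tr}W^+=\mathbb E\operatorname{tr}S\Pi=\frac{d}{d\varepsilon}\Psi_1(I,I+\varepsilon S)\Big|_{\varepsilon=0}.
$$
Replacing $B=I$ by $I+\varepsilon S$ shifts $y$ to $y+\varepsilon$. So the derivative replaces $a_{q-2}$ by $(q-1)a_{q-1}$. The first Wick formula then gives $\mathbb E\operatorname{tr}W^+=\tau$.

With $X=\Sigma^{1/2}Z$ we have $W^+=X(X^TX)^{-2}X^T$, and hence
$$
s_i\frac{\partial}{\partial s_i}\operatorname{tr}(Z^T\Sigma Z)^{-1}=W^+_{ii}.
$$
Locally in $s$, this is dominated by a multiple of the integrable variable $\operatorname{tr}(Z^TZ)^{-1}$. Taking expectations proves (i).

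(ii) By (16) and the uniqueness of Laplace transforms, $\Phi_1(A,A)=1$. Since $\theta_{(1)}=2$, Theorem 1(b) gives
$$
(q-1)(\mathbb EW^{-1})_{ii}=\frac{\partial}{\partial B_{ii}}\Phi_1(I,B)\Big|_{B=I}.
$$
The derivative of $\det(xB+\Omega-GG^T)$ is $x$ times the principal minor omitting $i$. By the second Wick formula, the average of that minor is $Q_i$. ∎

*Corollary 4.* The matrix $Y=(Z^T\Sigma Z)^{-1}$ has an orthogonally invariant law. The identity
$$
\int_{O(\nu)}C_\lambda(JOYO^T)\,dO=\frac{C_\lambda(J)\,C_\lambda(Y)}{C_\lambda(I_\nu)}
$$
from [14, Theorem 7.2.5], together with (13), gives
$$
\mathbb Ef_\lambda(V^{-1})=f_\lambda(\Lambda^{-1})\,\frac{\mathbb EC_\lambda(Y)}{C_\lambda(I_\nu)}.
$$
The matrices $Y$ and $W^+$ have the same nonzero eigenvalues. So Lemma 10 gives $\mathbb EC_\lambda(Y)=\mathbb EC_\lambda(S\Pi)/w_\lambda$. Finally, apply (20) with $g(x)=C_\lambda(Sx)$. ∎
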